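# Cellular Resolutions on Both Sides of Alexander Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller's duality theorem converts a cellular resolution of an artinian monomial ideal into a relative cocellular resolution of the Alexander dual. We show that both resolutions can be supported on CW complexes, with cells in dimension-reversing bijection, once certain trivial summands measured by fundamental groups are added. Every monomial ideal in $n\ge4$ variables thus has a dual pair of CW resolutions that is minimal outside homological degrees $2,3,n-4,n-3$. For $n\le5$ it is minimal in all degrees. In general the summands cannot be omitted. We also settle Miller's question of whether cohull resolutions are always cellular: this is true exactly when $n\le 3$.

## Introduction

Let $I$ be a monomial ideal in $n$ variables, let $I^a$ be its Alexander dual with respect to $a$, and put $J=I+\mathfrak m^{a+\mathbf 1}$. Miller proved in [M98, Theorem 5.8] that if a cell complex $X$ of dimension $n-1$ supports a resolution of $J$, then the relative cochains of a pair $(X,X_U)$ resolve $I^a$, minimally if the first resolution is minimal. The theorem was extended to arbitrary resolutions in [M00], and it appears in terms of weakly cocellular resolutions in [MS, Chapter 5]. These results do not provide a small complex $X$ to start from. Nor do they provide a cell complex supporting the dual resolution, except in special cases such as subdivisions of a simplex. The main aim of this paper is to provide both.

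The central result is Theorem 3.1. It starts with a resolution of $J$, which may be the minimal one or any cellular one with some cells deleted (Proposition 1.5). It produces CW complexes $X$ and $Y$ that resolve $J$ and $I^a$, such that the chains of $Y$ are the relative cochains of $(X,X_U)$, cell for cell. The cost is an explicit trivial summand in homological degrees $2,3,n-4,n-3$. For $n\le5$ there is no cost, so minimal CW resolutions exist on both sides and are dual to each other. To our knowledge, minimal cellular resolutions of all monomial ideals were previously available only for $n\le3$, through planar maps [M02].

Half of the argument concerns a single ideal. Velasco [Vel] showed that minimal resolutions need not be supported on CW complexes. Faridi, Farrokhi, Ghorbani and Yazdan Pour [FFGY] asked how close to minimal a cellular resolution can be. Theorem 3.3 says that it can be minimal in every homological degree except $2$ and $3$. It recovers the existence of minimal CW resolutions for ideals with at most five generators [FFGY], [Cha]. It also gives them for all edge ideals, of which special classes were treated by discrete Morse theory (see [CHM]). Combined with a homotopical obstruction in the spirit of [Vel], this shows that Alexander duality does not preserve the existence of a minimal CW resolution (Theorem 3.5).

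A second aim concerns the cohull resolution. Miller proved that it is weakly cellular, and suggested that it is always cellular [M98, Theorem 5.19 and Remark 5.21]. Theorem 4.1 proves this for $n\le3$ and disproves it for every $n\ge4$.

The proofs of Theorems 3.1 and 3.3 occupy Section 5. They apply the classical method of realizing a chain complex by means of the Hurewicz theorem [Wal], in all multidegrees at once. Wood [Woo] earlier changed the bases of a given CW resolution by altering its attaching maps. As in [BW] and [Vel], our CW complexes need not be regular.

## 1. Definitions and basic properties

Let $k$ be a field and $S=k[x_1,\dots,x_n]$, with $n\ge2$ and $\mathfrak m=\langle x_1,\dots,x_n\rangle$. Monomial ideals are nonzero and proper, and $L$ denotes an arbitrary one. We write $a_L$ for the join (coordinatewise maximum) of the exponents of its minimal generators. Subsets of $[n]=\{1,\dots,n\}$ are identified with their characteristic vectors. The statement $x^b\in L$ is false if $b$ has a negative coordinate.

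Fix $I$ and $a\succeq a_I$, and put $J=I+\langle x_1^{a_1+1},\dots,x_n^{a_n+1}\rangle$. By [M98, Definition 2.9 and Theorem 2.13], the dual $I^a$ is described, for $c\in\mathbb N^n$, by
$$x^c\in I^a\iff x^{(a-c)^+}\notin J. \tag{1}$$
Here $b^+=b\vee 0$. In particular $a_{I^a}\preceq a$.

We sometimes replace $k$ by $\mathbb Z$, and then write $R$ for the coefficient ring. Resolutions are $\mathbb Z^n$-graded, with finitely generated free terms. The degrees of the elements of a homogeneous basis are the *generator degrees*. A resolution is *minimal* if its differential has entries in $\mathfrak m$. Let $E_i(b)$ be the complex $S[-b]\xrightarrow{\,1\,}S[-b]$ in homological degrees $i+1$ and $i$. A direct sum of such complexes is *trivial*.

**Definition 1.1.** A *labelled CW complex* is a finite CW complex $X$ with a label $a_F\in\mathbb N^n$ on each cell $F$, such that the cells with $a_F\preceq b$ form a subcomplex $X_{\preceq b}$ for every $b$. It is *strictly labelled* if each $a_F$ is the join of the labels on the vertices of the smallest subcomplex containing $F$. The complex $\mathbb F_X$ has a basis element of degree $a_F$ for each cell, and differential
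$$\partial F=\sum_{F'}[F:F']\,x^{a_F-a_{F'}}F'.$$
If it resolves $L$, it is a *CW resolution* of $L$.

The degree $b$ part of $\mathbb F_X$ is the cellular chain complex of $X_{\preceq b}$. So $\mathbb F_X$ resolves $L$ exactly when $X_{\preceq b}$ is $R$-acyclic for $x^b\in L$ and empty otherwise [BS], [BW].

The *Koszul simplicial complex* of $L$ in degree $b$ is $K^b(L)=\{A\subseteq[n]\mid x^{b-A}\in L\}$. Tensoring $L$ with the Koszul complex gives, for either kind of coefficients,
$$\operatorname{Tor}_i(L,R)_b\cong\widetilde H_{i-1}(K^b(L);R)$$
(see [MS, Theorem 1.34]). The rank of this module is $\beta_{i,b}(L)$. If $x^b\in L$ and $b$ is not a join of minimal generators, then $K^b(L)$ is a cone.

**Lemma 1.2.** *Suppose that $R$ is a field, or that $R=\mathbb Z$ and every $K^b(L)$ has torsion-free homology. Then $L$ has a minimal resolution $M$, unique up to isomorphism. Every resolution of $L$ is the direct sum of $M$ and a trivial complex.*

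*Proof:* Only $R=\mathbb Z$ needs comment. For a resolution $G$, each $(G/\mathfrak mG)_b$ is a complex of free abelian groups with free homology. Hence the images of its differentials are direct summands. If one is nonzero, then in suitable bases the differential of $G$ has an entry $1$, and some $E_i(b)$ splits off. Splitting these off in successive homological degrees leaves a minimal resolution. A comparison map between two minimal resolutions is bijective modulo $\mathfrak m$, and therefore bijective. $\square$

**Lemma 1.3.** *If $\mathbf 1\preceq b\preceq a+\mathbf 1$ and $c=a+\mathbf 1-b$, then*
$$K^c(I^a)=\{A\mid [n]\setminus A\notin K^b(J)\}.$$
*In particular, one of the two complexes is a cone if and only if the other is, and one is void if and only if the other is the full simplex.*

*Proof:* Put $b'=b-([n]\setminus A)=a-c+A$, so that $b'\succeq0$. If $c-A\succeq0$, apply (1) to $c-A$. Otherwise $A\notin K^c(I^a)$. In that case $b'_i=a_i+1$ for some $i$, so $x^{b'}\in J$. $\square$

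**Definition 1.4.** A resolution of $J$ is *admissible* if it has length at most $n-1$ and each generator degree $b$ satisfies
$$b\preceq a+\mathbf 1,\qquad x^b\in J,\qquad x^{b-\mathbf 1}\notin J.$$

The last two conditions say that $K^b(J)$ is neither void nor the full simplex. The minimal resolution is therefore admissible. Any other cellular resolution, whatever its length, becomes admissible when some cells are deleted.

**Proposition 1.5.** *If $\mathbb F_X$ is a CW resolution of $J$ over $k$, then some subcomplex of $X$ supports an admissible resolution of $J$.*

*Proof:* We may replace $X$ by $X_{\preceq a+\mathbf 1}$. Every label $b$ has $x^b\in J$. The cells whose labels satisfy $x^{b-\mathbf 1}\notin J$ form a subcomplex $X'$. Modulo $\mathfrak m$, the complex $\mathbb F_X/\mathbb F_{X'}$ computes $\operatorname{Tor}(J,k)$ in degrees where $K^b(J)$ is the full simplex. It is thus exact modulo $\mathfrak m$, and so it is exact. Hence $\mathbb F_{X'}$ resolves $J$.

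By the syzygy theorem, the boundaries of the $(n-1)$-cells of $X'$ generate a free module. By Nakayama's lemma, some of them form a basis of it. Keep those cells and the $(n-2)$-skeleton. $\square$

For a resolution $G$ of $J$, let $G_U$ be the subcomplex generated by the homogeneous elements of degrees $\not\succeq\mathbf 1$. In any homogeneous basis, it is spanned by the basis elements of those degrees. Define
$$G^\vee=\operatorname{Hom}(G/G_U,S)[-a-\mathbf 1](1-n).$$
Thus each basis element $e\in G_i$ of degree $b\succeq\mathbf 1$ gives a basis element $e^*\in G^\vee_{n-1-i}$ of degree $a+\mathbf 1-b$, and the differentials are transposed. For $G=\mathbb F_X$, let $X_U$ be the subcomplex of cells with labels $\not\succeq\mathbf 1$. Then $G^\vee$ is Miller's complex $\mathbb F^{(X,X_U)}[-a-\mathbf 1](1-n)$.

Over a field, the next result is due to Miller [M98], [M00]. We include a proof because we need it over $\mathbb Z$.

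**Proposition 1.6.** *If $G$ is an admissible resolution of $J$ over $R$, then $G^\vee$ resolves $I^a$. Each of its generator degrees $c$ satisfies $x^c\in I^a$.*

*Proof:* The second assertion follows from (1). For the first, note that $G^\vee$ vanishes in degrees outside $\mathbb N^n$. Fix $c\succeq0$ and put $b=(a-c)^++\mathbf 1$.

Let $C$ be the complex of $R$-modules obtained from $G$ by setting every $x_i=1$. The degree $c$ part of $G^\vee$ is, up to the homological shift, the $R$-dual of the quotient $Q$ of $C$ spanned by the basis elements of degrees $\succeq b$.

For $A\subseteq[n]$, let $m_A$ have coordinates $b_i-1$ for $i\in A$ and $a_i+1$ otherwise. Let $C_A\subseteq C$ be spanned by the basis elements of degrees $\preceq m_A$. The inclusion–exclusion sequence
$$0\to C_{[n]}\to\cdots\to\bigoplus_{|A|=1}C_A\to C\to Q\to0$$
is exact, as one checks on each basis element.

Now $C_A$ is the degree $m_A$ part of $G$. So it resolves $R$ if $x^{m_A}\in J$, and is exact otherwise. We have $x^{m_A}\in J$ whenever $A\ne[n]$, while $m_{[n]}=b-\mathbf 1$. Consequently $Q$ has the homology of the augmented chain complex of the simplex on $[n]$, with $A$ placed in degree $|A|$, and with the top face omitted if $x^{b-\mathbf 1}\notin J$. By (1), this homology is $R$ in degree $n-1$ if $x^c\in I^a$, and is zero otherwise.

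The identification is natural in $c$. Hence multiplication by a variable is bijective between nonzero graded pieces of $H_0(G^\vee)$, and $H_0(G^\vee)\cong I^a$. $\square$

## 2. Fundamental groups versus Betti numbers

The Betti number $\beta_{2,b}(L)$ counts the $2$-cells needed to kill the first homology of $K^b(L)$. More may be needed to kill its fundamental group.

**Definition 2.1.** Let $\pi_b(L)$ be the free product of the fundamental groups of the components of $K^b(L)$. Let $w_b(L)$ be the least number of elements that generate it as a normal subgroup. Put
$$\delta_b(L)=w_b(L)-\beta_{2,b}(L),\qquad T(L)=\bigoplus_b E_2(b)^{\delta_b(L)}.$$

Since $\beta_{2,b}(L)=\dim_k(\pi_b(L)^{\rm ab}\otimes k)$, the *defect* $\delta_b(L)$ is nonnegative. It vanishes when $\pi_b(L)$ is free. In particular it vanishes unless $b$ is a join of minimal generators.

We use the nerve lemma in the following form [Hat, §4.G], [Bro, §VII.4]. A CW complex covered by finitely many subcomplexes admits a map to the nerve of the cover with two properties. It is a homotopy equivalence if all nonempty intersections are contractible. It is an isomorphism on homology over $k$ if they are all $k$-acyclic.

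**Lemma 2.2.** *A simplicial complex $K$ on at most five vertices has torsion-free homology, and its components have free fundamental groups.*

*Proof:* For the fundamental groups, pass to the $2$-skeleton and induct on the number of triangles. If some edge lies in exactly one triangle, collapse that triangle.

Otherwise, let $H$ be the graph on $[5]$ whose edges are the complements of the triangles of $K$. No three vertices span exactly one edge of $H$, so $H$ is complete multipartite. If $H$ has an edge, it therefore contains $K_{1,4}$ or $K_{2,3}$. The corresponding triangles form the boundary of a tetrahedron or of a bipyramid. Removing one triangle from such a sphere does not change the fundamental group. The induction ends with a graph.

It follows that $H_1(K;\mathbb Z)$ is free. Unless $K$ is the full $4$-simplex, it is a subcomplex of the $3$-sphere bounding that simplex. Then $H_3$ is free and $H^3$ is $0$ or $\mathbb Z$, so $H_2$ has no torsion. $\square$

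**Proposition 2.3.** *Every $\pi_b(L)$ is free, and so $T(L)=0$, in each of the following cases:*

1. *$n\le5$;*
2. *$L$ has at most five minimal generators;*
3. *$L$ is generated in degrees at most $2$.*

*Proof:* Case 1 is Lemma 2.2. For the others, assume that $K^b(L)$ has a vertex. It is the union of the simplices $\{i\mid g_i<b_i\}$, taken over the minimal generators $x^g$ dividing $x^b$. So it is homotopy equivalent to the complex $N$ of those sets of such generators whose least common multiple is not $x^b$ (compare [GPW]). Case 2 follows from Lemma 2.2.

In case 3, let $d$ be the total degree of $x^b$. If $d\le5$, then $K^b(L)$ has at most five vertices. If $d\ge7$, then $N$ contains every set of at most three of its vertices, so it is simply connected.

If $d=6$, then $N$ contains every pair. A triple is missing only if its product is $x^b$, and then any two of its members determine the third. So any fourth vertex cones off the boundary of a missing triangle. Hence $N$ is simply connected or has at most three vertices. $\square$

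In the other direction, the fundamental group can force cells that the Betti numbers do not predict.

**Proposition 2.4.** *Suppose that $K^b(L)$ is connected, with fundamental group $\pi$, and that $H_1(\pi;k)=0\ne H_2(\pi;k)$. Then every CW resolution of $L$ has a cell of dimension at most $2$ with label $b$, although $\beta_{i,b}(L)=0$ for $i\le2$.*

*Proof:* The Betti numbers vanish by hypothesis. Suppose that $\mathbb F_Y$ resolves $L$ and that $Y$ has no such cell. Let $Y_{\prec b}=\bigcup_iY_{\preceq b-\{i\}}$. The intersection indexed by $A$ is $Y_{\preceq b-A}$. So the nerve lemma gives a map $Y_{\prec b}\to K^b(L)$ that is an isomorphism on homology over $k$.

The complex $Y_{\prec b}$ has the same $2$-skeleton as the acyclic complex $Y_{\preceq b}$. Therefore $H_2(Y_{\prec b};k)$ is spanned by attaching maps of $3$-cells. It follows that $H_2(K^b(L);k)$ is spanned by images of $2$-spheres.

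The map $K^b(L)\to K(\pi,1)$ kills all such classes. It is also surjective on $H_2$, since $K(\pi,1)$ is obtained by adding cells of dimension at least $3$. Hence $H_2(\pi;k)=0$, a contradiction. $\square$

## 3. Duality for CW complexes

This section presents the main result and its consequences. The constructions are carried out in Section 5. Put
$$T=T(J),\qquad T'=\bigoplus_cE_{n-4}(a+\mathbf 1-c)^{\delta_c(I^a)}.$$
The second complex is chosen so that $(T')^\vee=T(I^a)$.

**Theorem 3.1.** *Let $n\ge4$, and let $\mathbb F$ be any admissible resolution of $J$ over $k$. There are labelled CW complexes $X$ and $Y$, of dimension at most $n-1$, with the following properties.*

1. *$\mathbb F_X\cong\mathbb F\oplus T\oplus T'$ resolves $J$, and $\mathbb F_Y$ resolves $I^a$.*
2. *There is a bijection $F\mapsto F^\vee$ from the cells of $X$ outside $X_U$ to the cells of $Y$, with*
$$\dim F^\vee=n-1-\dim F,\qquad a_{F^\vee}=a+\mathbf 1-a_F.$$
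*There is also an isomorphism*
$$\mathbb F_Y\;\cong\;\mathbb F^{(X,X_U)}[-a-\mathbf 1](1-n)$$
*sending each $F^\vee$ to a nonzero scalar multiple of $F^*$.*
3. *If $n\le5$, then $T=T'=0$, the complexes $X$ and $Y$ support resolutions over $\mathbb Z$, and their integral incidence numbers are transposes of each other.*
4. *If $\mathbb F$ is minimal, then $X$ and $Y$ are strictly labelled.*

The subcomplex $X_{\preceq a}$ resolves $I$ itself, as in [M98, Proposition 5.7]. Taking $\mathbb F$ to be minimal removes every hypothesis on the ideal.

**Corollary 3.2.** *For every monomial ideal $I$ in $n\ge4$ variables, $J$ and $I^a$ have CW resolutions that are dual in the sense of Theorem 3.1(2). In each of them the number of $i$-cells with label $b$ is the Betti number $\beta_{i,b}$, provided that $i\notin\{2,3,n-4,n-3\}$. If $n\le5$, one such pair is minimal in all degrees and over all fields simultaneously.*

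*Proof:* If $\mathbb F$ is minimal, so is $\mathbb F^\vee$. The summands $T$ and $T'$ and their duals lie in the four listed degrees. For $n\le5$ the Betti numbers do not depend on the field, by Lemma 2.2. $\square$

The last statement of the corollary fails for $n=6$, because the Betti numbers of the six-vertex projective plane depend on the characteristic.

If only one ideal is to be resolved, two of the four exceptional degrees disappear.

**Theorem 3.3.** *Let $M$ be the minimal resolution of a monomial ideal $L$ over $k$. Then $M\oplus T(L)$ is supported on a strictly labelled CW complex.*

Together with Proposition 2.3, this gives the following. The case of five generators is known [Cha].

**Corollary 3.4.** *Over any field, $L$ has a minimal CW resolution if $n\le5$, if $L$ has at most five minimal generators, or if $L$ is generated in degrees at most $2$. In particular, every edge ideal has one.* $\square$

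We can now show that the word "cocellular" in Miller's theorem cannot simply be replaced by "cellular", even if all CW complexes are allowed.

**Theorem 3.5.** *There is an edge ideal $I$ such that, with $a=\mathbf 1$ and over every field, $J$ has a minimal CW resolution and $I^a$ has none. Neither $T$ nor $T'$ can be omitted from Theorem 3.1.*

*Proof:* The triangle group $\pi=\langle g,h\mid g^2,h^3,(gh)^7\rangle$ is perfect. It acts properly and cocompactly on the hyperbolic plane, preserving orientation, so $H_2(\pi;\mathbb Q)=\mathbb Q$. Thus the finitely generated group $H_2(\pi;\mathbb Z)$ has a summand $\mathbb Z$, and $H_2(\pi;k)\ne0$ for every field $k$.

Let $\Gamma$ be the barycentric subdivision of a finite connected simplicial complex with fundamental group $\pi$. Let $I$ be its Stanley–Reisner ideal. Since $\Gamma$ is flag, $I$ is an edge ideal and $J$ is generated by quadrics. So $J$ has a minimal CW resolution by Corollary 3.4.

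By (1) we have $K^{\mathbf 1}(I^a)=\Gamma$. Proposition 2.4 shows that every CW resolution of $I^a$ has an excess cell of dimension at most $2$. Here $T=0$, so $T'$ is needed.

The ideal $I^a+\langle x_1^2,\dots,x_n^2\rangle$ also has Koszul complex $\Gamma$ in degree $\mathbf 1$. Exchanging the roles of $I$ and $I^a$ therefore shows that $T$ is needed. $\square$

**Remark 3.6.** The complexes in Theorem 3.1 depend on choices. We do not claim that they are regular, or that $X$ is a manifold. Nor do we claim that $\delta_b$ is the least possible excess for each individual ideal. We do not know whether every monomial ideal in four variables has a minimal resolution on a regular cell complex.

## 4. Cellularity of the cohull resolution

Part 4 of Theorem 3.1 assumes that $\mathbb F$ is minimal. Some assumption is needed, and the cohull resolution shows why.

For $t\gg0$, the hull complex of $L$ consists of the bounded faces of
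$$P_t=\operatorname{conv}\{(t^{g_1},\dots,t^{g_n})\mid x^g\text{ a minimal generator of }L\}+\mathbb R_+^n.$$
Its vertices are the minimal generators, and it supports a resolution of $L$ [BS].

Let $X$ be the hull complex of $I^a+\mathfrak m^{a+\mathbf 1}$. It subdivides an $(n-1)$-simplex with boundary $X_U$, and $\operatorname{cohull}_a(I)$ is by definition $(\mathbb F_X)^\vee$. This resolution is supported on the complex dual to the interior faces of $X$. It is cellular, meaning that the dual complex is strictly labelled, exactly when the following holds [M98, §5]:

$(*)$ For each interior face $F$ of $X$ and each $i$, some facet $H\supseteq F$ has $(a_H)_i=(a_F)_i$.

**Theorem 4.1.** *If $n\le3$, every cohull resolution is cellular. If $n\ge4$ and $x,y,z,w$ are four of the variables, then the canonical cohull resolution of*
$$I=\langle xy^2z,\ xyz^2,\ xy^2w^2,\ xz^2w^2,\ y^4w^3,\ z^4w^3\rangle$$
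*is not isomorphic to $\mathbb F_Y$ for any strictly labelled CW complex $Y$.*

*Proof:* First let $n\le3$. Let $p_j$ be the vertex of $X$ labelled by a pure power of $x_j$. We identify vertices with their labels and verify $(*)$, taking $i=1$ by symmetry.

If $v$ is an interior vertex, the connected complex $X_{\preceq v\vee p_2}$ contains an edge at $v$. This edge is interior, and its label has first coordinate $v_1$. This settles $n=2$, and for $n=3$ it reduces $(*)$ to the case of edges.

Let $e$ be an interior edge, let $r=(a_e)_1\ge1$, and suppose that $(*)$ fails for $e$. The faces whose labels have first coordinate at most $r$ form an acyclic complex $X'$, and $e$ lies in no $2$-face of $X'$. So $e$ lies on no cycle of $X'$, and removing it leaves two components.

The connected subcomplex $X_{\preceq p_2\vee p_3}$ does not contain $e$, so $p_2$ and $p_3$ lie in the same component. Call the ends of $e$ $u$ and $v$, with $u$ in that component. For $j=2,3$, the complex $X_{\preceq v\vee p_j}\subseteq X'$ connects $v$ to $p_j$, so it contains $u$. Thus
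$$u\preceq(v\vee p_2)\wedge(v\vee p_3)=v.$$
This is impossible for distinct minimal generators.

Now let $n=4$. The displayed ideal is
$$I=\langle x,y^4,z^4\rangle\cap\langle x,w^3\rangle\cap\langle y^2,z^2\rangle\cap\langle y,w^2\rangle\cap\langle z,w^2\rangle,$$
and $a=a_I=(1,4,4,3)$. Hence $X$ is the hull complex of
$$\langle xyz,\ xw,\ y^3z^3,\ y^4w^2,\ z^4w^2,\ x^2,\ y^5,\ z^5,\ w^4\rangle.$$
Subtract $1$ from each coordinate of $P_t$ and divide by $t-1$. This replaces $t^m$ by $t_m=1+t+\dots+t^{m-1}$, with $t_0=0$. The faces of $X$ are then the nonempty sets of generators that give equality, for some strictly positive solution $u$, in the system
$$\begin{gathered}
u_1+u_2+u_3\ge1,\qquad u_1+u_4\ge1,\qquad t_3(u_2+u_3)\ge1,\\
t_4u_2+t_2u_4\ge1,\qquad t_4u_3+t_2u_4\ge1,\\
t_2u_1\ge1,\qquad t_5u_2\ge1,\qquad t_5u_3\ge1,\qquad t_4u_4\ge1.
\end{gathered}$$
The inequalities are listed in the order of the generators. Put $\lambda=t^2/(t_3t_4)$. For large $t$ we have $1/t_5<\lambda<1/(2t_3)$.

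The vector
$$u=\Bigl(1-\frac1{t_3},\ \frac1{2t_3},\ \frac1{2t_3},\ \frac1{t_3}\Bigr)$$
gives equality in the first three inequalities and satisfies the other six strictly. So $F=\{xyz,\,xw,\,y^3z^3\}$ is a face, with label $(1,3,3,1)$.

We claim that no facet $H$ has $a_H\succeq(1,3,3,1)$ and $(a_H)_4=1$. Suppose that $H$ is such a facet, defined by $u$. Its vertices are among $xyz$, $xw$, $y^3z^3$, $x^2$, $y^5$, $z^5$, and they include $xw$.

If $y^3z^3$ were not a vertex, then both $y^5$ and $z^5$ would be. This would give $u_2+u_3=2/t_5<1/t_3$, contradicting the third inequality. So $u_2+u_3=1/t_3$.

The first inequality now gives $u_1\ge1-1/t_3$, so $x^2$ is not a vertex. Since $u_1+u_4=1$, it also gives $u_4\le1/t_3$. The fourth and fifth inequalities then give $u_2,u_3\ge\lambda$, so $y^5$ and $z^5$ are not vertices. Thus $H$ has at most three vertices, whereas a facet has dimension $3$. This proves the claim.

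The generator $F^*$ of the cohull resolution has degree $(1,2,2,3)$. The generators in homological degree $0$ have degrees $(2,5,5,4)-a_H$, for facets $H$. By the claim, those of these degrees that are $\preceq(1,2,2,3)$ have last coordinate at most $2$. So $(1,2,2,3)$ is not a join of such degrees. Generator degrees are invariants of a graded free complex, so no strictly labelled complex can support this one.

For $n>4$, each further variable $x_j$ has $a_j=0$. It contributes the generator $x_j$ and the separate inequality $u_j\ge1$. The interior faces are the old ones with all the new vertices adjoined, and the cohull resolution is unchanged. $\square$

## 5. Skeleta and their extensions

It remains to prove Theorems 3.1 and 3.3. The idea is that cells of dimension at least $3$ can be attached with prescribed boundaries, so only the $2$-skeleton restricts the choice of basis. The restrictions coming from $X$ and from $Y$ then lie at opposite ends of the resolution.

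In this section $R$ is a prime field, or else $R=\mathbb Z$ and $n\le5$. In the second case Lemma 1.2 applies and $T(L)=0$, both by Lemma 2.2. Call a bounded resolution $G$ of $L$ *internal* if $x^b\in L$ for each generator degree $b$.

**Definition 5.1.** A *skeleton* for $G$ is a labelled CW complex $Z$ of dimension at most $2$, together with an isomorphism $\mathbb F_Z\cong G_{\le2}$, such that every nonempty $Z_{\preceq b}$ is simply connected. Its cells determine homogeneous bases of $G_0$, $G_1$ and $G_2$.

**Proposition 5.2.** *If $G$ is an internal resolution of $L$, then $G\oplus T(L)$ has a skeleton.*

*Proof:* Suppose first that $G=M$ is minimal. We build a complex $W$, allowing infinitely many cells in dimensions at least $3$, such that $W_{\preceq b}$ is contractible for $x^b\in L$ and empty otherwise.

Run through the degrees $0\preceq b\preceq a_L$ in an order refining $\preceq$. When $b$ is reached, the nerve lemma shows that $W_{\prec b}=\bigcup_iW_{\preceq b-\{i\}}$ is homotopy equivalent to $K^b(L)$. Add cells with label $b$ as follows.

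- If $x^b\notin L$, add nothing.
- If $x^b$ is a minimal generator, add one vertex.
- Otherwise, add $\beta_{1,b}$ edges to connect $W_{\prec b}$. The fundamental group is then $\pi_b(L)$. Kill it with $w_b(L)$ cells of dimension $2$. Then kill the higher homotopy groups with cells of dimension at least $3$.

Let $Z$ be the $2$-skeleton of $W$. For arbitrary $b$ we have $Z_{\preceq b}=Z_{\preceq b\wedge a_L}$, which is simply connected for $x^b\in L$ and empty otherwise. So $\mathbb F_Z$ is the truncation of a resolution of $L$. By Lemma 1.2, that resolution is $M\oplus E$ with $E$ trivial.

The numbers of cells of $Z$ with label $b$ are $\beta_{0,b}$, $\beta_{1,b}$ and $\beta_{2,b}+\delta_b$. Therefore $E$ has no summand $E_0(b)$ or $E_1(b)$, and has exactly $\delta_b$ summands $E_2(b)$. Hence $\mathbb F_Z\cong(M\oplus T(L))_{\le2}$.

In general, $G$ is the sum of $M$ and complexes $E_i(b)$ with $x^b\in L$. For each such summand with $i\le2$, attach cells with label $b$ at a vertex of $Z_{\preceq b}$. Use a pendant edge if $i=0$, a loop and a disc bounded by it if $i=1$, and a $2$-sphere if $i=2$. Simple connectivity is preserved. $\square$

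Over the integers, a skeleton puts no restriction on the basis of $G_2$.

**Lemma 5.3.** *Let $R=\mathbb Z$ and let $Z$ be a skeleton for $G$. Every homogeneous basis of $G_2$ comes from a skeleton that has the same graph as $Z$ and determines the same bases of $G_0$ and $G_1$.*

*Proof:* A homogeneous change of basis is block triangular with respect to the degrees, with diagonal blocks in general linear groups over $\mathbb Z$. So it is a composite of permutations, sign changes, and moves
$$e\mapsto e\pm x^{b-b'}e',$$
where $e\ne e'$ have degrees $b\succeq b'$. Only these moves need attention.

Let $\gamma$ and $\gamma'$ be the attaching loops of $e$ and $e'$. Reattach $e$ along $\gamma\, p\,\gamma'^{\pm1}p^{-1}$, where $p$ is a path in the graph of $Z_{\preceq b}$. Any $Z_{\preceq c}$ that contains $e$ also contains $p$ and $e'$. In it, the old and new loops are homotopic in the complement of $e$. So its homotopy type does not change. $\square$

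**Proposition 5.4.** *Let $G$ be an internal resolution of $L$ with a homogeneous basis $B$, and suppose that $B$ comes from a skeleton $Z$ in homological degrees at most $2$. Then $Z$ extends to a labelled CW complex $Y$ with an isomorphism $\mathbb F_Y\cong G$ sending the cells to nonzero scalar multiples of the elements of $B$. The scalars are $1$ unless $R=\mathbb Q$.*

*Proof:* Suppose that the $d$-skeleton $Y^d$ has been built, with $d\ge2$. Let $e\in B$ have homological degree $d+1$ and degree $b$, and put $V=Y^d_{\preceq b}$. Since $x^b\in L$, the finite complex $V$ is nonempty and simply connected. Its chain complex is the truncated degree $b$ part of $G$. Therefore $\widetilde H_i(V;R)=0$ for $i<d$, and $\partial e$ is an element of $H_d(V;R)$.

We claim that $\partial e$, or a nonzero multiple of it if $R=\mathbb Q$, is the class of a map $S^d\to V$. For $R=\mathbb Z$ this is the Hurewicz theorem.

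For a field $R$, let $\mathcal C$ be the class of finite abelian groups whose order is invertible in $R$. The groups $\widetilde H_i(V;\mathbb Z)$ with $i<d$ belong to $\mathcal C$. Serre's Hurewicz theorem [Ser] says that, for a simply connected space with this property, the cokernel of $\pi_d(V)\to H_d(V;\mathbb Z)$ belongs to $\mathcal C$. Moreover $H_d(V;R)=H_d(V;\mathbb Z)\otimes R$. So $\pi_d(V)\otimes R\to H_d(V;R)$ is surjective, which proves the claim.

Attach a $(d+1)$-cell with label $b$ along this map, and rescale $e$ if necessary. Doing so for every $e$ gives $Y^{d+1}$. The fundamental groups are unaffected. $\square$

**Lemma 5.5.** *In Proposition 5.4, suppose that $G$ has no summand $E_0(b)$ or $E_1(b)$, and that $K^b(L)$ is not a cone for any generator degree $b$. Then, after homotopies of the attaching maps, $Y$ can be taken strictly labelled.*

*Proof:* The vertices are the minimal generators of $L$, and $\partial G_2\subseteq\mathfrak mG_1$. Suppose that an edge has a label $b$ larger than the join $b'$ of its ends. Together with a path in $Z_{\preceq b'}$, it forms a cycle of degree $b$ that is not in $\mathfrak mG_1$. This cycle is not a boundary, a contradiction.

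Now consider a cell of dimension at least $2$ with label $b$. Since $K^b(L)$ is not a cone, $b$ is the join of the vertices of $Z_{\preceq b}$. The graph of $Z_{\preceq b}$ is connected, so the attaching map can be homotoped to pass through all of these vertices. Do this in each dimension before attaching the cells of the next. $\square$

*Proof of Theorem 3.3:* The minimal resolution is defined over the prime field. Apply Proposition 5.2, Proposition 5.4 and Lemma 5.5 to $M\oplus T(L)$. $\square$

*Proof of Theorem 3.1:* Take $R=\mathbb Z$ if $n\le5$, and let $R$ be the prime field of $k$ if $n\ge6$. By Lemma 1.2, $\mathbb F$ is obtained by extension of scalars from an admissible resolution over $R$, which we also call $\mathbb F$. Put
$$G=\mathbb F\oplus T\oplus T'.$$
If $n\le5$, then $T=T'=0$ by Proposition 2.3.

If $\delta_b(J)\ne0$, then $b\preceq a+\mathbf 1$ and $K^b(J)$ is neither void nor a cone. If $\delta_c(I^a)\ne0$, then $0\preceq c\preceq a$, and Lemma 1.3 gives the same conclusion for $b=a+\mathbf 1-c$. Hence $\mathbb F\oplus T$, $\mathbb F\oplus T'$ and $G$ are admissible.

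By Proposition 1.6, $(\mathbb F\oplus T)^\vee$ is an internal resolution of $I^a$. We have
$$G=(\mathbb F\oplus T')\oplus T(J),\qquad G^\vee=(\mathbb F\oplus T)^\vee\oplus T(I^a).$$
So Proposition 5.2 provides skeleta $Z$ for $G$ and $Z'$ for $G^\vee$.

The skeleton $Z$ determines bases of $G_0,G_1,G_2$. The skeleton $Z'$ determines, by duality, bases of $(G/G_U)_i$ for $i=n-1,n-2,n-3$. Lift these and adjoin bases of $(G_U)_i$, obtaining homogeneous bases of $G_{n-1},G_{n-2},G_{n-3}$.

We want a single homogeneous basis $B$ of $G$ such that $B$ comes from a skeleton for $G$, and the dual basis $B^\vee$ comes from a skeleton for $G^\vee$.

- If $n\ge6$, then $2<n-3$, so the two prescriptions concern different modules. Use both, and choose any homogeneous bases in between.
- If $n$ is $4$ or $5$, use $Z$ for $G_0,G_1$, and use $Z'$ for $G_{n-1},G_{n-2}$. These four modules are distinct. If $n=5$, choose any homogeneous basis of $G_2$. Then use Lemma 5.3 to adjust the $2$-cells of $Z$ to $B$, and those of $Z'$ to $B^\vee$.

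Apply Proposition 5.4 to $(G,B)$ to obtain $X$, and to $(G^\vee,B^\vee)$ to obtain $Y$. The cells of $X$ outside $X_U$ and the cells of $Y$ are both indexed by the elements of $B$ of degree $\succeq\mathbf 1$. This proves parts 1 and 2. Over $\mathbb Z$ no rescaling occurs, which proves part 3.

Finally, let $\mathbb F$ be minimal. The trivial summands of $G$ and $G^\vee$ occur only when $n\ge6$, and then only in homological degrees at least $2$. No generator degree of $G$ has a cone as its Koszul complex. By Lemma 1.3, the same is true of $G^\vee$. Lemma 5.5 now gives part 4. $\square$

## References

[BS] D. Bayer and B. Sturmfels, Cellular resolutions of monomial modules, *J. Reine Angew. Math.* 502 (1998).

[BW] E. Batzies and V. Welker, Discrete Morse theory for cellular resolutions, *J. Reine Angew. Math.* 543 (2002).

[Bro] K. S. Brown, *Cohomology of Groups*, Springer, 1982.

[Cha] T. Chau, Minimal cellular resolutions of monomial ideals with five generators and their Artinian reductions, arXiv:2502.06182.

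[CHM] T. Chau, H. T. Hà and A. Maithani, Monomial ideals with minimal generalized Barile–Macchia resolutions, arXiv:2412.11843.

[FFGY] S. Faridi, M. Farrokhi D. G., R. Ghorbani and A. A. Yazdan Pour, Cellular resolutions of monomial ideals and their Artinian reductions, arXiv:2209.10338.

[GPW] V. Gasharov, I. Peeva and V. Welker, The lcm-lattice in monomial resolutions, *Math. Res. Lett.* 6 (1999).

[Hat] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[M98] E. Miller, Alexander duality for monomial ideals and their resolutions, arXiv:math/9812095.

[M00] E. Miller, The Alexander duality functors and local duality with monomial support, *J. Algebra* 231 (2000).

[M02] E. Miller, Planar graphs as minimal resolutions of trivariate monomial ideals, *Doc. Math.* 7 (2002).

[MS] E. Miller and B. Sturmfels, *Combinatorial Commutative Algebra*, Springer, 2005.

[Ser] J.-P. Serre, Groupes d'homotopie et classes de groupes abéliens, *Ann. of Math.* 58 (1953).

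[Vel] M. Velasco, Minimal free resolutions that are not supported by a CW-complex, *J. Algebra* 319 (2008).

[Wal] C. T. C. Wall, Finiteness conditions for CW complexes II, *Proc. Roy. Soc. London Ser. A* 295 (1966).

[Woo] D. Wood, CW-resolutions of monomial ideals that are supported on face posets, arXiv:1605.01985.
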